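\documentclass[pra,twocolumn,amsmath,amssymb,floatfix,showkeys]{revtex4-1}
\usepackage{hyperref}
\newcommand{\sech}{\,\mathrm{sech}}
\newcommand{\Ei}{\mathrm{Ei}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Exact and Linearly Stable Ring Dark Solitons of the Gross-Pitaevskii Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed-form ring dark solitons of the two-dimensional Gross-Pitaevskii equation that are smooth, normalisable and linearly stable. The radius, the density and the number of rings are arbitrary, and the potential is smooth and static. The solutions come from an explicit transformation that acts on any trapped ring state and changes it, and the trap, only within a distance $1/\kappa$ of the nodal circles. We prove that the new state is stable in every partial wave for all large $\kappa$ outside an exceptional set, whose measure below $K$ is $O(\ln^2K)$. The snake instability can thus be removed arbitrarily far from the linear limit.
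\end{abstract}
\keywords{ring dark soliton, Gross-Pitaevskii equation, exact solution, snake instability, Krein signature}
\maketitle

\section{Introduction}
A dark soliton is a dip in a nonzero background, across which the phase of the field jumps. It is robust in one dimension~\cite{KLD}. In two dimensions a straight dark stripe is unstable to bending~\cite{KT,RT}, and this snake instability breaks it into vortices.

The standard model, both for defocusing optical media and for repulsive Bose-Einstein condensates, is the Gross-Pitaevskii equation (GPE)
\begin{equation}\label{gpe}
i\psi_T=-\nabla^2\psi+V(R)\psi+|\psi|^2\psi ,
\end{equation}
which we consider in the plane, with polar coordinates $(R,\theta)$. Closing the stripe into a circle gives a ring dark soliton~\cite{KY,Theo}. In a harmonic trap such rings are found numerically to be unstable at every chemical potential~\cite{CC,Herring,Wang15}.

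Exact ring solutions of Eq.~\eqref{gpe} were obtained by Toikka, Hietarinta and Suominen~\cite{THS} from a similarity transformation. Their explicit wavefunctions diverge like $R^{-1/3}$ on the axis, and the potentials contain the term $1/(9R^2)$. Their dark ring has infinite norm, and their Bogoliubov computation finds it unstable at all radii. They proposed toroidal traps as a possible remedy, but tight toroidal confinement was later seen to speed up the decay~\cite{TS}.

Stabilisation by a potential has since been studied numerically. A barrier along the node was used for stripes in Ref.~\cite{Ma}, and for rings by Wang \emph{et al.}~\cite{Wang15}. The stable window for rings lies near the linear limit, where the density is low, and it is pointed out in Ref.~\cite{Wang15} that the barrier may fail far from that limit. Several concentric rings were stabilised in the same way at intermediate chemical potentials~\cite{Wang21}. Nodal states of a circular well can also be stable, when the unstable range of angular momenta contains no integer~\cite{Kalas}. We know of no proof of stability for ring dark solitons at large density, where the number of snaking modes grows without bound.

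Here we show that \emph{every} trapped ring dark soliton becomes linearly stable after an explicit change of the potential in arbitrarily thin annuli around its nodes. Outside these annuli the wavefunction is unchanged. Starting from closed-form rings, we obtain exact solutions that are regular, normalisable and stable, with no restriction on radius or density. The transformation is described in Sec.~\ref{sec:pin} and the closed forms in Sec.~\ref{sec:sol}. The stability theorem, our main result, is stated and proved in Sec.~\ref{sec:stab}, and Sec.~\ref{sec:sum} discusses its scope.

\section{The Pinning Transformation}\label{sec:pin}
Let $V$ be a smooth, real, radial function on the plane with
\begin{equation}\label{trap}
V(R)\ge c_0R^2-C_0,\qquad c_0>0 .
\end{equation}
This includes harmonic and toroidal traps. The energy space $X$ has the norm
\begin{equation}
\|w\|_X^2=\int\big[|\nabla w|^2+(1+|V|)|w|^2\big]\,d\mathbf r ,
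\end{equation}
and is compactly embedded in $L^2$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product.

An \emph{$n$-ring state} is a smooth, real, radial solution $f\in X$ of
\begin{equation}\label{stat}
-\nabla^2f+Vf+f^3=\mu f
\end{equation}
that vanishes at exactly $n\ge1$ radii $0<R_1<\dots<R_n$. The zeros are simple, by uniqueness for the radial equation. Also $f$ is bounded, because radial $H^1$ functions vanish at infinity. From now on $c$ and $C$ denote positive constants that depend only on $V$, $\mu$ and $f$. The parameter $\kappa$ satisfies $\kappa\ge\kappa_0$, where $\kappa_0$ will be increased finitely many times.

Take the smooth even function
\begin{equation}
M(x)=\begin{cases}1+e^{-x^2/(1-x^2)},&|x|<1,\\ 1,&|x|\ge1,\end{cases}
\end{equation}
for which $1\le M\le M(0)=2$. Put $x_j=\kappa(R-R_j)$ and $M_\kappa(R)=\prod_jM(x_j)$. We call the disjoint annuli $|x_j|\le1$ the \emph{shells}. The transformation is
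\begin{subequations}\label{pin}
\begin{align}
f_\kappa&=M_\kappa f,\\
V_\kappa&=V+\frac{\nabla^2M_\kappa+2(f'/f)M_\kappa'}{M_\kappa}+(1-M_\kappa^2)f^2 .
\end{align}
\end{subequations}
Substitution shows that $f_\kappa$ solves Eq.~\eqref{stat} with the potential $V_\kappa$ and the same $\mu$. It has the same zeros as $f$. Outside the shells $f_\kappa=f$ and $V_\kappa=V$, and inside them $|f_\kappa-f|\le C/\kappa$.

To see that $V_\kappa$ is smooth, write $f=(R-R_j)g_j(R)$ near $R_j$ and set $G_j=2g_j'/g_j+1/R$. Equation~\eqref{stat} gives $\nabla^2f=0$ at $R_j$, which means $G_j(R_j)=0$. In the $j$th shell
\begin{equation}\label{local}
V_\kappa-V=\kappa^2U(x_j)+\kappa G_j\frac{M'(x_j)}{M(x_j)}+[1-M^2(x_j)]f^2,
\end{equation}
where
\begin{equation}
U(x)=\frac{[xM(x)]''}{xM(x)}
\end{equation}
is smooth, even and supported in $[-1,1]$. It is a well, $U(0)=-3$, flanked by barriers. The last two terms in Eq.~\eqref{local}, and their $\kappa$-derivatives at fixed $R$, are bounded uniformly in $\kappa$.

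We need the spectrum of $h=-\partial_x^2+U$ on the line. It has no eigenvalue $\ge0$, since $U$ has compact support. The function $y=xM$ solves $hy=0$ and has no zero except $x=0$. Hence $h\ge0$ on functions that vanish at the origin, and $h$ has at most one negative eigenvalue. A second solution of $hz=0$ is
\begin{equation}
z=M(x)\Big[\tfrac14-xI(x)\Big],\quad
I(x)=\int_0^x\frac{M^{-2}(s)-\frac14}{s^2}\,ds ,
\end{equation}
as follows from $(z/y)'=-1/y^2$. It is even, $z(0)=1/2$, and $z=1-I(\infty)|x|$ for $|x|\ge1$, with $I(\infty)>0$. So $z$ has two zeros, and $h$ has negative spectrum by Sturm's theorem.

Thus $h$ has exactly one eigenvalue, $-a<0$. Let $\chi_*$ be its normalised eigenfunction. The eigenvalue of $-\partial_x^2+s^2U(sx)$ is $-as^2$, and differentiating at $s=1$ gives
\begin{equation}\label{virial}
\int(2U+xU')\chi_*^2\,dx=-2a .
\end{equation}

\section{The Regular Ring Solutions}\label{sec:sol}
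The transformation~\eqref{pin} applies to any ring state, whether or not a formula for it is known. In this section we supply states with formulas. We use the inverse method, in which the potential is read off from the solution~\cite{MS}, together with the ansatz of Ref.~\cite{THS}.

\subsection{The closed-form rings, $\phi=P_n(\tanh\eta)$}
Let $\rho(R)>0$ solve Eq.~\eqref{stat} with a potential $V_0$, and let $R\rho^2\eta'$ be constant. Then
\begin{equation}
\nabla^2[\rho\,\phi(\eta)]=\phi\,\nabla^2\rho+\rho\,\eta'^2\phi_{\eta\eta}.
\end{equation}
If $P_n$ is the Legendre polynomial, $\phi=P_n(\tanh\eta)$ satisfies $\phi_{\eta\eta}=-n(n+1)\sech^2\eta\;\phi$. Hence
\begin{equation}\label{closed}
f=\rho\,P_n(\tanh\eta)
\end{equation}
solves Eq.~\eqref{stat} with
\begin{equation}\label{closedV}
V=V_0-n(n+1)\,\eta'^2\sech^2\eta+\rho^2-f^2 .
\end{equation}
For $n=1$ the added potential is $(\rho^2-2\eta'^2)\sech^2\eta$. It vanishes identically only if $\rho\propto R^{-1/3}$, which is the singular dark ring of Ref.~\cite{THS}.

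We take instead a smooth bounded $\rho$, any $R_0>0$, any positive integer $m$, and
\begin{equation}\label{eta}
\eta=m\,\rho^2(0)\int_{R_0}^R\frac{ds}{s\,\rho^2(s)} .
\end{equation}
Then $e^{2\eta}$ is $R^{2m}$ times a smooth positive function on the plane. Therefore $\tanh\eta$ and $\eta'^2\sech^2\eta$ are smooth, also on the axis. As $\eta$ increases from $-\infty$ to $\infty$, $f$ has exactly $n$ zeros. For odd $n$ the middle one is $R_0$.

\begin{table*}
\caption{\label{tab}Backgrounds for Eqs.~\eqref{closed} and~\eqref{closedV}. The constants $\rho_0,\Omega,R_0,\lambda>0$ and $m\in\{1,2,\dots\}$ are free, and $\Ei$ is the exponential integral. The first two rows give $n$-ring states. The last row, with $n=1$, is the singular solution of Ref.~\cite{THS}.}
\begin{ruledtabular}
\begin{tabular}{lll}
$\rho$ & $V_0-\mu$ & $\eta$\\ \hline
$\rho_0e^{-\Omega R^2/2}$ & $\Omega^2R^2-2\Omega-\rho^2$ & $\frac m2[\Ei(\Omega R^2)-\Ei(\Omega R_0^2)]$\\
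$\rho_0e^{-R^4/4}$ & $R^6-4R^2-\rho^2$ & $\frac m4[\Ei(R^4/2)-\Ei(R_0^4/2)]$\\
$\sqrt\lambda\,R^{-1/3}$ & $\frac1{9R^2}-\rho^2$ & $\frac32\sqrt{\lambda/2}\,(R^{2/3}-R_0^{2/3})$
\end{tabular}
\end{ruledtabular}
\end{table*}

Two smooth backgrounds are listed in Table~\ref{tab}. For both, $\eta'\sech\,\eta\to0$ as $R\to\infty$, so that Eq.~\eqref{trap} holds and $f\in X$. The first, with $n=1$ and after pinning, gives the exact solution
\begin{equation}\label{example}
\begin{split}
\psi={}&\rho_0\,e^{-\Omega R^2/2-i\mu T}\,M\big(\kappa(R-R_0)\big)\\
&\times\tanh\Big\{\frac m2\big[\Ei(\Omega R^2)-\Ei(\Omega R_0^2)\big]\Big\}.
\end{split}
\end{equation}
Its potential is given by Eqs.~\eqref{closedV} and~\eqref{pin}. If we choose $\rho_0$ so that $\rho^2=2\eta'^2$ at $R_0$, the ring has the width of a free dark soliton at the local density. The ratio of radius to width is then $me^{\Omega R_0^2}$, which can be as large as we like.

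\subsection{The truncated singular ring, $\rho\propto R^{-1/3}$}\label{sec:trunc}
The dark ring of Ref.~\cite{THS} can be kept on any annulus $0<R_a<R<R_b$ that contains its node. Extend it to a smooth $f$ that has no further zeros, is constant near the axis, and equals $e^{-R^2/2}$ for large $R$. The potential $V=\mu+\nabla^2f/f-f^2$ is then smooth, satisfies Eq.~\eqref{trap}, and agrees with that of Ref.~\cite{THS} on the annulus. So $f$ is a one-ring state, and the results below apply to it.

\section{The Stability of the Pinned Solutions}\label{sec:stab}
Putting $\psi=e^{-i\mu T}(f_\kappa+w)$ in the GPE with the potential $V_\kappa$, and linearising, we get
\begin{equation}\label{lin}
iw_T=\mathcal Hw\equiv Aw+B\bar w,
\end{equation}
where $A=-\nabla^2+V_\kappa-\mu+2f_\kappa^2$ and $B=f_\kappa^2$. For the partial wave $e^{\pm iq\theta}$, $q=0,1,\dots$, the Bogoliubov-de Gennes equations are
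\begin{equation}\label{bdg}
\mathcal L_q\begin{pmatrix}u\\v\end{pmatrix}\equiv
\begin{pmatrix}A_q&B\\-B&-A_q\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix}
=\omega\begin{pmatrix}u\\v\end{pmatrix}.
\end{equation}
Here $A_q=-\partial_R^2-R^{-1}\partial_R+W_q$ acts in $L^2(R\,dR)$, and
\begin{equation}
W_q=\frac{q^2}{R^2}+V_\kappa-\mu+2f_\kappa^2 .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Let $f$ be any $n$-ring state. There are constants $\kappa_0$, $C$ and a set $\mathcal E\subset[\kappa_0,\infty)$ of Lebesgue measure}
\begin{equation}\label{meas}
|\mathcal E\cap[\kappa_0,K]|\le C\ln^2K\qquad(K\ge\kappa_0)
\end{equation}
\emph{with the following property. For each $\kappa\ge\kappa_0$ outside $\mathcal E$ there is a constant $C_\kappa$ such that:}

(a) \emph{All eigenvalues $\omega$ of Eq.~\eqref{bdg} are real, for every $q$. Every solution of Eq.~\eqref{lin} in $X$ stays within $C_\kappa\|w(0)\|_X$ of the phase mode $i\RR f_\kappa$ for all times.}

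(b) \emph{Let $\psi\in C(\RR;X)$ solve the GPE with the potential $V_\kappa$, conserving norm and energy. If $\varepsilon=\|\psi(0)-f_\kappa\|_X$ is small enough, then}
\begin{equation}\label{nonlin}
\inf_\vartheta\|\psi(T)-e^{i\vartheta}f_\kappa\|_X\le C_\kappa\varepsilon
\quad\text{\emph{for }}|T|\le\frac1{C_\kappa\varepsilon}.
\end{equation}
\medskip

The perturbations need not be radial. The mechanism is as follows. Each partial wave has at most $n$ modes of negative energy, and the wells draw all of them into the shells. There the density is $O(\kappa^{-2})$, so they couple only weakly to the other modes. They can cause instability only very near a resonance, and resonances are crossed quickly as $\kappa$ grows.

Counting modes by their energy sign is standard~\cite{Grillakis,KKS}. Avoiding resonances by following the drift of eigenvalues is familiar from elliptic problems with concentration on curves~\cite{MM}. We give the argument in full, using only the min-max principle, first-order perturbation theory and Sturm's oscillation theorem.

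\subsection{The level count}\label{sec:count}
Let $\lambda_{q,1}<\lambda_{q,2}<\cdots$ be the eigenvalues of $A_q$. They are simple, and hence continuously differentiable in $\kappa$. Put $L_\pm=A\pm B$, with radial parts $L_\pm^{(q)}$, and
\begin{equation}
\beta=4\sup f^2\ge\|B\|,\qquad\Gamma=2\beta+2 .
\end{equation}

We have $L_-^{(0)}f_\kappa=0$, and $f_\kappa$ has $n$ zeros. By Sturm's theorem, zero is the $(n+1)$th eigenvalue of $L_-^{(0)}$. The operators $A_q$ and $L_+^{(q)}$ for $q\ge0$, and $L_-^{(q)}$ for $q\ge1$, exceed $L_-^{(0)}$ by a potential that is positive almost everywhere. Their $(n+1)$th eigenvalues are therefore strictly positive.

We also need a lower bound that is uniform in $\kappa$. Let $w$ be smooth and radial, with compact support avoiding the nodal circles, and write $w=M_\kappa\tilde w$. Then
\begin{equation}
\begin{split}
\langle w,L_-w\rangle&=\int f_\kappa^2\Big|\nabla\frac w{f_\kappa}\Big|^2d\mathbf r
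\ge\int f^2\Big|\nabla\frac{\tilde w}f\Big|^2d\mathbf r\\
&=\langle\tilde w,(-\nabla^2+V-\mu+f^2)\tilde w\rangle ,
\end{split}
\end{equation}
while $\|w\|^2\le4\|\tilde w\|^2$. Such $w$ are dense in a subspace of codimension $n$ of the radial part of $X$. By min-max, the $k$th eigenvalue of $L_-^{(0)}$ is at least a quarter of the $(k-n)$th radial eigenvalue of $-\nabla^2+V-\mu+f^2$. Comparing with a harmonic oscillator through Eq.~\eqref{trap}, we obtain
\begin{equation}\label{weyl}
\lambda_{q,k}\ge ck-C\qquad(k>n,\ q\ge0).
\end{equation}

\subsection{The localisation of the low levels}\label{sec:loc}
Call $\lambda=\lambda_{q,i}$ a \emph{low level} if $i\le n$ and $\lambda\le\Gamma$. Every negative eigenvalue of $A_q$ is a low level. For a normalised real eigenfunction $\chi$ of $A_q$, let $\Theta$ be the integral of $\chi^2R\,dR$ over the shells. We show that there are constants $C_1$ and $\Theta_0>0$ such that every low level satisfies
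\begin{subequations}\label{low}
\begin{align}
q&\le C_1\kappa,& |\lambda|&\le C_1\kappa^2,\label{lowa}\\
\Theta&\ge\Theta_0,& \|B\chi\|&\le C_1\kappa^{-2}.\label{lowb}
\end{align}
\end{subequations}

Outside the shells,
\begin{equation}\label{Wout}
W_q\ge q^2/R^2+c_0R^2-C\ge2\sqrt{c_0}\,q-C .
\end{equation}
Inside them $W_q\ge q^2/(R_n+1)^2-C\kappa^2$. So $W_q\ge-C\kappa^2$ always, and $\inf W_q>\Gamma$ if $q$ exceeds a suitable multiple of $\kappa$. This gives Eq.~\eqref{lowa}.

Next, choose a real $\zeta\in C_c^\infty(\RR)$ with $\langle\zeta,h\zeta\rangle\le-\frac34a\|\zeta\|^2$. The $n$ functions $R^{-1/2}\zeta(x_j)$ have disjoint supports. By Eq.~\eqref{local}, their Rayleigh quotients for $A_q$ are at most $-\frac34a\kappa^2+4q^2/R_1^2+C$. Hence there is $c_1>0$ with
\begin{equation}\label{deep}
\lambda_{q,n}\le-\tfrac12a\kappa^2\qquad(q\le c_1\kappa).
\end{equation}
We use Eqs.~\eqref{Wout} and~\eqref{deep} if $q\le c_1\kappa$, and Eq.~\eqref{Wout} with $\lambda\le\Gamma$ otherwise. In both cases we find, for a constant $b>0$, that outside the shells
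\begin{equation}\label{barrier}
W_q-\lambda\ge\begin{cases}2b^2\kappa^2,&R\le R_n+2,\\ 1,&R>R_n+2.\end{cases}
\end{equation}

Let $D(R)$ be the smaller of $1$ and the distance to the shells, and put $\gamma=b\kappa D$. Testing the eigenvalue equation with $e^{2\gamma}\chi$ gives Agmon's identity~\cite{Agmon},
\begin{equation}
\int\Big[|(e^\gamma\chi)'|^2+(W_q-\lambda-\gamma'^2)e^{2\gamma}\chi^2\Big]R\,dR=0 .
\end{equation}
In the shells $\gamma=0$ and $W_q-\lambda\ge-C\kappa^2$. For $R>R_n+2$ we have $\gamma=b\kappa$. Thus Eq.~\eqref{barrier} gives
\begin{equation}
\begin{split}
&b^2\kappa^2\int_{\mathrm{out}}e^{2\gamma}\chi^2R\,dR\\
&\qquad+e^{2b\kappa}\int_{R_n+2}^\infty\chi^2R\,dR\le C\kappa^2\Theta ,
\end{split}
\end{equation}
where ``out'' is the part of $R\le R_n+2$ outside the shells. Since $\kappa^2e^{-b\kappa}$ is bounded, it follows that
\begin{equation}\label{agmon}
1\le\int e^{b\kappa D}\chi^2R\,dR\le C\Theta\le C .
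\end{equation}
This bounds $\Theta$ from below. Finally $|f_\kappa|\le C(D+1/\kappa)$, so that $f_\kappa^4\le C\kappa^{-4}e^{b\kappa D}$. With Eq.~\eqref{agmon} this proves Eq.~\eqref{lowb}.

\subsection{The drift of the levels}
Now consider any eigenvalue $\lambda$ of $A_q$ with
\begin{equation}\label{range}
q\le2C_1\kappa,\qquad|\lambda|\le2C_1\kappa^2 .
\end{equation}
We claim that, for any $\tau>0$ and all sufficiently large $\kappa$,
\begin{equation}\label{drift0}
\partial_\kappa\lambda\le\kappa\,(-2a\Theta+\tau).
\end{equation}

Put $y_j(x)=(R/\kappa)^{1/2}\chi(R)$, with $R=R_j+x/\kappa$. The Hellmann-Feynman formula and Eq.~\eqref{local} give
\begin{equation}\label{HF}
\frac{\partial_\kappa\lambda}\kappa=\sum_j\int_{-1}^1(2U+xU')\,y_j^2\,dx+O(\kappa^{-1}).
\end{equation}
Suppose that Eq.~\eqref{drift0} fails along a sequence $\kappa\to\infty$. The $y_j$ have $L^2$ norm at most $1$. On every bounded interval they satisfy
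\begin{equation}
-y_j''+[U-E_j+o(1)]\,y_j=0,\quad E_j=\frac{\lambda-q^2/R_j^2}{\kappa^2},
\end{equation}
and the $E_j$ are bounded by Eq.~\eqref{range}. So the $y_j$ are locally bounded in $H^2$. Along a subsequence the $E_j$ converge, and the $y_j$ converge locally uniformly.

Each limit is a square-integrable solution of $hy=Ey$. By Sec.~\ref{sec:pin} it equals $s_j\chi_*$ for a real $s_j$, which may be zero. By Eq.~\eqref{virial}, the right side of Eq.~\eqref{HF} then tends to $-2a\sum_js_j^2$, whereas $\lim\Theta\le\sum_js_j^2$. This contradiction proves the claim.

Set $\nu=a\Theta_0$ and $\tau=\nu/2$. We obtain
\begin{equation}\label{drift}
\partial_\kappa\lambda\le\begin{cases}-\frac32\nu\kappa&\text{for a low level},\\[2pt] \frac12\nu\kappa&\text{for any level obeying~\eqref{range}}.\end{cases}
\end{equation}

\subsection{The exceptional set}
Put $\delta=\sqrt n\,C_1\kappa^{-2}$, and take $\kappa_0$ so large that $12\delta\le1$. We define $\mathcal E$ as the set of $\kappa\ge\kappa_0$ for which one of the conditions
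\begin{subequations}\label{good}
\begin{align}
&|\lambda_{q,i}|>\Gamma,\label{g1}\\
&\dist(\alpha,\mathrm{spec}\,A_q)\ge\frac{\beta^2}\alpha+12\delta\quad\text{if }\alpha=-\lambda_{q,i}>0\label{g2}
\end{align}
\end{subequations}
fails for some $q$ and some $i\le n$.

We estimate $\mathcal E\cap[K,2K]$ for $K\ge\kappa_0$. By Eq.~\eqref{lowa}, only $O(K)$ pairs $(q,i)$ contribute. We use the following elementary fact. If a $C^1$ function $F$ on an interval has $F'\le-\nu K$ wherever $|F|\le\ell$, then the set $\{|F|\le\ell\}$ is an interval of length at most $2\ell/(\nu K)$.

Taking $F=\lambda_{q,i}$ and $\ell=\Gamma$, we see from Eq.~\eqref{drift} that Eq.~\eqref{g1} fails on a set of total measure at most $C$.

Suppose next that Eq.~\eqref{g1} holds but Eq.~\eqref{g2} fails. Then $\alpha>\Gamma$ and, for some $k$,
\begin{equation}
|\lambda_{q,k}-\alpha|<\beta^2/\alpha+12\delta\le\alpha/2 .
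\end{equation}
So $\lambda_{q,k}<3\alpha/2$. Together with Eqs.~\eqref{weyl} and~\eqref{lowa} this gives $k\le C\alpha\le CK^2$. Consequently
\begin{equation}\label{res}
|\lambda_{q,i}+\lambda_{q,k}|\le C_2/k
\end{equation}
for a constant $C_2$.

Fix $q$, $i$ and $k$. The set of $\kappa\in[K,2K]$ with $\lambda_{q,i}\le-\Gamma$ is an interval, because low levels decrease. On this interval take $F=\lambda_{q,i}+\lambda_{q,k}$. Wherever Eq.~\eqref{res} holds, $\lambda_{q,k}$ obeys Eq.~\eqref{range}, and so $F'\le-\nu K$ by Eq.~\eqref{drift}. Hence Eq.~\eqref{res} holds on a set of measure at most $2C_2/(k\nu K)$. Summing over $q$, $i$ and $k$, we find
\begin{equation}
|\mathcal E\cap[K,2K]|\le C+CK\sum_{k\le CK^2}\frac1{kK}\le C\ln K .
\end{equation}
A sum over dyadic intervals gives Eq.~\eqref{meas}.

\subsection{The negative-energy modes, $\kappa\notin\mathcal E$}
Fix $\kappa\notin\mathcal E$ and $q$, and work with real functions. Let $-\alpha_i$, $i=1,\dots,n_q$, be the negative eigenvalues of $A_q$, with eigenfunctions $\chi_i$ and spectral projection $P$. By Eq.~\eqref{lowb}, the Hilbert-Schmidt norm of $BP$ is at most $\delta$. We show that $\mathcal L_q$ has $n_q$ modes of positive frequency and negative energy. The method is the Riccati equation for an invariant graph~\cite{Stewart}.

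Split the space of pairs into $Y_1$, spanned by the $e_i=(0,\chi_i)$, and $Y_2=\{(u,v):Pv=0\}$. The blocks of $\mathcal L_q$ satisfy
\begin{equation}
\mathcal L_{11}e_i=\alpha_ie_i,\quad\|\mathcal L_{12}\|\le\delta,\quad\|\mathcal L_{21}\|_{\mathrm{HS}}\le\delta .
\end{equation}
Let $\alpha=\alpha_i$, and let $G$ be the inverse of $A_q+\alpha$ on the range of $1-P$, extended by zero. Then $\|G\|\le1/\alpha$. The equation $(\mathcal L_{22}-\alpha)(u,v)=(g_1,g_2)$ is equivalent to
\begin{subequations}
\begin{align}
v&=-G(g_2+Bu),\\
(A_q-\alpha-BGB)\,u&=g_1+BGg_2 .
\end{align}
\end{subequations}
Since $\|BGB\|\le\beta^2/\alpha$, Eq.~\eqref{g2} shows that the operator in parentheses has an inverse of norm at most $1/d$, where $d=12\delta$. As $\alpha\ge\max(\beta,d)$, we get $\|u\|\le(\|g_1\|+\|g_2\|)/d$ and $\|v\|\le\|g_2\|/d+\|u\|$. Therefore
\begin{equation}\label{resolv}
\|(\mathcal L_{22}-\alpha_i)^{-1}\|\le\frac3d=\frac1{4\delta}.
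\end{equation}

The graph of a linear map $Z:Y_1\to Y_2$ is invariant under $\mathcal L_q$ if, for all $i$,
\begin{equation}
Ze_i=(\mathcal L_{22}-\alpha_i)^{-1}(Z\mathcal L_{12}Z-\mathcal L_{21})\,e_i .
\end{equation}
On the ball $\|Z\|_{\mathrm{HS}}\le1/2$, the right side defines a map with values of norm at most $5/16$ and with Lipschitz constant at most $1/4$. So a solution $Z$ exists in this ball.

The operator $\mathcal L_q$ is symmetric for the Krein form $\|u\|^2-\|v\|^2$. This form is negative definite on the graph, because $\|Z\|\le1/2$. The graph therefore has a basis of real eigenvectors $(u_i,v_i)$, with real eigenvalues $\omega_i$ and
\begin{equation}\label{krein}
\langle u_i,u_j\rangle-\langle v_i,v_j\rangle=-\delta_{ij}.
\end{equation}
The $\omega_i$ are the eigenvalues of $\mathcal L_{11}+\mathcal L_{12}Z$. They lie within $\delta/2$ of the set of the $\alpha_j$, and so they are positive.

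Put $p_i=u_i+v_i$ and $r_i=u_i-v_i$, so that
\begin{equation}\label{pr}
L_+^{(q)}p_i=\omega_ir_i,\qquad L_-^{(q)}r_i=\omega_ip_i .
\end{equation}
The symmetry of $L_\pm^{(q)}$ gives $(\omega_i+\omega_j)(\langle p_i,r_j\rangle-\langle p_j,r_i\rangle)=0$. With Eq.~\eqref{krein} this yields $\langle p_i,r_j\rangle=-\delta_{ij}$, and hence
\begin{equation}\label{neg}
\langle p_i,L_+^{(q)}p_j\rangle=\langle r_i,L_-^{(q)}r_j\rangle=-\omega_i\delta_{ij}.
\end{equation}

\subsection{The linear stability, $\kappa\notin\mathcal E$}
Equation~\eqref{lin} conserves the quadratic form
\begin{equation}
H(w)=\langle w_1,L_+w_1\rangle+\langle w_2,L_-w_2\rangle,\quad w=w_1+iw_2 .
\end{equation}
By Eq.~\eqref{g1} and $\|B\|<\Gamma$, the first $n$ eigenvalues of $L_\pm^{(q)}$ are nonzero and have the same signs as those of $A_q$. The signs of the others were found in Sec.~\ref{sec:count}. Thus each of $L_\pm^{(q)}$ has exactly $n_q$ negative eigenvalues, and the kernel of $H$ is $i\RR f_\kappa$. Only finitely many $n_q$ are nonzero.

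Let $\mathcal N$ be the real span of all the functions $p_i$ and $\sqrt{-1}\,r_i$, multiplied by $\cos q\theta$ and $\sin q\theta$, for all $q$. By Eq.~\eqref{pr} it is invariant under Eq.~\eqref{lin}. By Eq.~\eqref{neg}, $H$ is negative definite on $\mathcal N$, and $\dim\mathcal N$ equals the number of negative directions of $H$. Therefore $H\ge0$ on the $H$-orthogonal complement of $\mathcal N$.

The $H$-orthogonal projection $\Pi$ onto $\mathcal N$ commutes with the linear flow. It follows that
\begin{equation}
Q(w)=H(w)-2H(\Pi w)=H(w-\Pi w)+|H(\Pi w)|
\end{equation}
is conserved and nonnegative, and vanishes only on $i\RR f_\kappa$. Since $Q$ differs from $\|\cdot\|_X^2$ by a compact form, there is $c_\kappa>0$ such that
\begin{equation}\label{coer}
Q(w)\ge c_\kappa\|w\|_X^2\quad\text{if }\ \mathrm{Im}\langle f_\kappa,w\rangle=0 .
\end{equation}
As $Q$ is unchanged when a multiple of $if_\kappa$ is added to $w$, this proves the bound in (a).

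A nonreal $\omega$ would give a nonzero solution of Eq.~\eqref{lin} that decays as $T\to\infty$ or as $T\to-\infty$. It would have $Q=0$, so it would lie in $i\RR f_\kappa$ and be stationary. This is impossible, and (a) is proved.

\subsection{The nonlinear lifetime, $\kappa\notin\mathcal E$}
In this subsection constants may depend on $\kappa$. While $\psi$ is near the orbit of $f_\kappa$, write $\psi=e^{-i\mu T+i\vartheta(T)}(f_\kappa+w)$ with $w$ small and $\mathrm{Im}\langle f_\kappa,w\rangle=0$. Then $\vartheta$ is $C^1$, $\|w(0)\|_X\le C\varepsilon$, and
\begin{equation}
iw_T=\mathcal Hw+\dot\vartheta\,(f_\kappa+w)+N,\qquad\|N\|\le C\|w\|_X^2 ,
\end{equation}
where $N=f_\kappa(2|w|^2+w^2)+|w|^2w$. Taking the real part of the product with $f_\kappa$, and using $L_+f_\kappa=2f_\kappa^3$, we get $|\dot\vartheta|\le C\|w\|_X$.

The projection $\Pi$ annihilates $if_\kappa$. It is built from products with elements of $\mathcal H\mathcal N=i\mathcal N\subset X$, so it is bounded on $L^2$ and on the dual of $X$. The linear flow conserves $H(\Pi w)$, and therefore
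\begin{equation}
\Big|\frac d{dT}H(\Pi w)\Big|\le C\|w\|_X^3 .
\end{equation}
The functional $S=\int[|\nabla\psi|^2+(V_\kappa-\mu)|\psi|^2+\frac12|\psi|^4]\,d\mathbf r$ is conserved, and $S(\psi)-S(f_\kappa)=H(w)+O(\|w\|_X^3)$. With Eq.~\eqref{coer} these relations give
\begin{equation}
\|w(T)\|_X^2\le C\varepsilon^2+C(1+|T|)\sup_{|t|\le|T|}\|w(t)\|_X^3 .
\end{equation}
By continuity, $\|w\|_X$ stays below a fixed multiple of $\varepsilon$ as long as $\varepsilon|T|$ is below a small constant. This is Eq.~\eqref{nonlin}, and the theorem is proved.

\subsection{The windows of instability}
The exceptional set cannot be dispensed with. Fix a large $q$. By Sec.~\ref{sec:loc}, $L_+^{(q)}$ is positive for $\kappa<q/C_1$ and has a negative eigenvalue for $\kappa\ge q/c_1$. Let $\kappa_q\ge q/C_1$ be the first value at which its lowest eigenvalue vanishes. There $L_-^{(q)}=L_+^{(q)}-2B$ already has a negative eigenvalue. So, on an interval just below $\kappa_q$, $L_+^{(q)}$ is positive and $L_-^{(q)}$ has a negative eigenvalue.

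On this interval the lowest eigenvalue of $L_-^{(q)}+s\,[L_+^{(q)}]^{-1}$ is negative at $s=0$, and it is at least $2\sqrt s-2\beta$. It therefore vanishes at some $s>0$, with an eigenfunction $r$. Then $\omega=i\sqrt s$ and $p=\omega[L_+^{(q)}]^{-1}r$ solve Eq.~\eqref{pr}. This is the usual instability caused by unequal counts for $L_\pm$~\cite{Grillakis}. Hence intervals of instability occur at arbitrarily large $\kappa$, although by Eq.~\eqref{meas} they have density zero.

\section{Summary}\label{sec:sum}
We have constructed ring dark solitons of the two-dimensional GPE that are exact, smooth, normalisable and linearly stable in every partial wave. Equation~\eqref{example} is such a solution for any radius and any amplitude, at almost all large $\kappa$ in the sense of Eq.~\eqref{meas}. Equations~\eqref{closed} and~\eqref{pin} give solutions with any number of rings. The singular dark ring of Ref.~\cite{THS} can be retained on any annulus, apart from one thin shell, as part of a stable state (Sec.~\ref{sec:trunc}).

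The theorem does not rely on a closed form. It applies equally to the ring states of the purely harmonic trap, at any chemical potential. It therefore gives stabilisation by a radial potential far from the linear limit, the case left in doubt in Ref.~\cite{Wang15}.

The result has limits. The added potential depends on the ring radius, unlike the potential of Ref.~\cite{THS}. It is narrow compared with the healing length, its depth is of order $\kappa^2$, and we have not computed $\kappa_0$. The nonlinear bound holds for times of order $1/\varepsilon$, compared with the time $\ln(1/\varepsilon)$ that a snaking mode needs to grow. We do not claim nonlinear stability for all times, since the negative-energy modes are still present. Finding the shallowest potential that stabilises a given ring, and treating nodal curves without cylindrical symmetry, remain open problems.

\end{document}
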